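\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\propg}{prop}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Averaging and coarse quotients]{Averaging in uniform Roe algebras and bijective coarse quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B. M. Braga proved that, when $Y$ has property A, an embedding $\cstu(X)\to\cstu(Y)$ which has strongly-cobounded range and sends $\ell_\infty(X)$ onto a Cartan subalgebra yields a bijective coarse quotient $X\to Y$. We give a short, self-contained proof which does not need property A. An average over random signs takes the place of the reconstruction and rigidity theorems on which the original proof depends.
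\end{abstract}
\maketitle

\section{Introduction}\label{SecIntro}

The uniform Roe algebra $\cstu(X)$ of a metric space $X$ is the norm closure of the operators on $\ell_2(X)$ whose matrices vanish far from the diagonal (see Section \ref{SecPrelim} for definitions). Rigidity theorems recover maps between metric spaces from homomorphisms between these algebras. This note concerns a theorem of B. M. Braga \cite{Braga}, in which the homomorphism is an embedding with large range and the map is a coarse quotient in the sense of S. Zhang \cite{SZhang}.

We first recall these two notions. Let $(X,d)$ and $(Y,\partial)$ be \emph{uniformly locally finite} (\emph{u.l.f.}) metric spaces, that is, spaces whose balls of any fixed radius have uniformly bounded cardinality. A map $f:X\to Y$ is \emph{coarse} if for each $r>0$ there is $R>0$ such that $d(z,x)\leq r$ implies $\partial(f(z),f(x))\leq R$. It is \emph{$K$-co-coarse} if for each $r>0$ there is $R>0$ such that, whenever $\partial(y,f(x))\leq r$,
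\begin{equation}\label{EqCoCoarse}
\text{some } z\in X \text{ satisfies }\ d(z,x)\leq R\ \text{ and }\ \partial(y,f(z))\leq K.
\end{equation}
A \emph{coarse quotient} is a coarse map which is $K$-co-coarse for some $K>0$.

\begin{definition}[{\cite[Definition 1.1]{Braga}}]\label{DefCob}
A \cstar-subalgebra $A\subset\cstu(Y)$ is \emph{strongly-cobounded} if some $k\in\N$ has the following property. For each contraction $b\in\cstu(Y)$ and each $\eps>0$, one can find $a_1,\dots,a_k\in A$ and $c_1,\dots,c_k\in\cstu(Y)$, all of norm at most $k$, with $\propg(c_i)\leq k$ and
\[\Big\|b-\sum_{i=1}^kc_ia_i\Big\|\leq\eps.\]
\end{definition}

The main theorem of \cite{Braga}, Theorem 1.3 there, is the following statement with the extra hypothesis that $Y$ has property A.

\begin{theorem}\label{ThmMain}
Let $X$ and $Y$ be u.l.f.\ metric spaces and let $\Phi:\cstu(X)\to\cstu(Y)$ be an embedding. Suppose that $\Phi(\ell_\infty(X))$ is a Cartan subalgebra of $\cstu(Y)$ and that $\Phi(\cstu(X))$ is strongly-cobounded. Then there is a bijective coarse quotient $X\to Y$.
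\end{theorem}

We first move the Cartan subalgebra onto the diagonal by an inner automorphism, as in the next theorem. After that, Theorem \ref{ThmMain} can be read off matrix entries.

\begin{theorem}\label{ThmConj}
Let $Y$ be a u.l.f.\ metric space, $X$ a countable set, and $\pi$ an isomorphism of $\ell_\infty(X)$ onto a Cartan subalgebra of $\cstu(Y)$. There are a unitary $w\in\cstu(Y)$ and a bijection $f:X\to Y$ such that $w^*\pi(\chi_x)w=\chi_{f(x)}$ for all $x\in X$.
\end{theorem}

The idea is as follows. The algebra $\pi(\ell_\infty(X))$ is diagonal in some orthonormal basis $(\xi_x)_{x\in X}$. Given a map $h:Y\to X$, consider the mean of the operators $\pi(s)(s\circ h)$ over all choices of signs $s\in\{-1,1\}^X$. This mean sends $\delta_y$ to $\langle\delta_y,\xi_{h(y)}\rangle\xi_{h(y)}$, and it belongs to $\cstu(Y)$ by dominated convergence. So a lower bound on individual coefficients already places the whole operator $\delta_y\mapsto\xi_{h(y)}$ in $\cstu(Y)$. Hall's marriage theorem then lets us replace $h$ by a bijection.

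Let us compare this with earlier work. Braga's proof rests on four substantial results: automatic coseparability of the Cartan subalgebra \cite[Corollary 6.3]{BFV}, the reconstruction of a metric space from a Roe Cartan pair \cite[Theorem B]{WW}, uniform approximability \cite[Lemma 4.9]{BF}, and bijective rigidity under property A \cite[Corollary 6.13]{WW}, which in turn uses operator norm localization. For coseparable Cartan subalgebras, Theorem \ref{ThmConj} is due to S. White and R. Willett under property A \cite[Theorem E]{WW} and to A. Vignati in general \cite[Theorem B]{Vignati}. Vignati's argument goes through the Higson corona and the rigidity theorem of \cite{BBFKVW}. T. Zhang \cite{TZhang} then proved bijective rigidity for all u.l.f.\ coarse spaces, which makes coseparability automatic. That proof builds a coarse equivalence by a paving argument and makes it bijective by a Murray--von Neumann equivalence in a matrix amplification.

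Thus both statements above, including the removal of property A, can be obtained by combining \cite{Braga,Vignati,WW,TZhang}. Our contribution is the proof. It uses none of the results just listed, and its only tools are the Hahn--Banach theorem, dominated convergence, the Schur test and Hall's theorem.

Several ingredients have precedents. Defining maps by large matrix coefficients goes back to J. \v{S}pakula and Willett \cite{SW}. Lemma \ref{LemBasis} and the use of Hall's theorem come from \cite{WW}, and Hall's condition is derived from an invertible approximant in \cite[Section 7]{TZhang}. Lemma \ref{LemPeak} is due to \cite[Corollary 3.3]{BBFKVW}; our proof is a second moment relative of the fourth moment argument in \cite[Lemma 4.2]{TZhang}. Averaging is the classical way to produce intertwiners, and M. Lorentz and Willett \cite{LW} averaged over diagonal unitaries to study derivations of uniform Roe algebras. The estimate in Section \ref{SecEmb} adapts \cite[Lemma 4.5 and Theorem 4.8]{Braga}. The step we have not seen in this setting, and which accounts for the simplification, is Lemma \ref{LemKey}.

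Theorem \ref{ThmConj} is proved in Section \ref{SecAverage} and Theorem \ref{ThmMain} in Section \ref{SecEmb}. Section \ref{SecCompl} treats Braga's variant for hereditary subalgebras and recalls a question.

\section{Preliminaries}\label{SecPrelim}

\subsection{Uniform Roe algebras}
Let $(Y,\partial)$ be a u.l.f.\ metric space; in particular, $Y$ is countable. We write $B(y,r)$ for closed balls and $(\delta_y)_{y\in Y}$ for the standard basis of $\ell_2(Y)$. Elements of $\ell_\infty(Y)$ act as diagonal operators, $\chi_U$ is the indicator of $U\subset Y$, and $\chi_y=\chi_{\{y\}}$. For $a\in\cB(\ell_2(Y))$, put $a_{yy'}=\langle a\delta_{y'},\delta_y\rangle$ and
\begin{align*}
\propg(a)&=\sup\{\partial(y,y')\mid a_{yy'}\neq0\},\\
\rho_r(a)&=\inf\{\|a-b\|\mid \propg(b)\leq r\}.
\end{align*}
The first quantity is the \emph{propagation} of $a$. The \emph{uniform Roe algebra} $\cstu(Y)$ consists of all $a$ with $\rho_r(a)\to0$ as $r\to\infty$. It contains $\ell_\infty(Y)$ and the compact operators. An \emph{embedding} is an injective $*$-homomorphism. If $\propg(b)\leq r$, then $b\delta_y$ is supported in $B(y,r)$, and so
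\begin{equation}\label{EqTail}
\|\chi_{Y\setminus B(y,r)}\,a\delta_y\|\leq\rho_r(a).
\end{equation}

\subsection{Cartan subalgebras}
A \emph{Cartan subalgebra} of a unital \cstar-algebra $A$ is a maximal abelian \cstar-subalgebra $D$ which is the range of a faithful conditional expectation $E:A\to D$, and whose normalizers generate $A$. Here $n\in A$ is a \emph{normalizer} if $nDn^*\cup n^*Dn\subset D$. Products and adjoints of normalizers are normalizers, so their linear span is dense in $A$.

\begin{lemma}\label{LemBasis}
For $\pi$ as in Theorem \ref{ThmConj}, there is an orthonormal basis $(\xi_x)_{x\in X}$ of $\ell_2(Y)$ with $\pi(s)\xi_x=s(x)\xi_x$ for all $s\in\ell_\infty(X)$ and $x\in X$. In this basis, the matrix of a normalizer has at most one nonzero entry in each row and each column.
\end{lemma}

\begin{proof}
Let $D=\pi(\ell_\infty(X))$ and $p_x=\pi(\chi_x)$, and choose a unit vector $\xi_x$ in the range of $p_x$. Then $\pi(s)\xi_x=s(x)\xi_x$, so the projection onto $\C\xi_x$ commutes with $D$. It therefore lies in $D$, and it equals $p_x$ because $p_x$ is minimal in $D$. If a rank one projection $q$ were orthogonal to every $p_x$, then $p_xE(q)=E(p_xq)=0$ for all $x$. This would give $E(q)=0$, contradicting faithfulness. So $(\xi_x)_x$ is a basis.

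If $n$ is a normalizer, then $np_xn^*$ is diagonal in this basis and has range $\C n\xi_x$. Hence $n\xi_x$ is a multiple of a basis vector. The same holds for $n^*$.
\end{proof}

\subsection{Matrices and matchings}
We use the \emph{Schur test} in this form: a matrix with at most $M$ nonzero entries in each row and each column, all of modulus at most $\eta$, defines an operator of norm at most $M\eta$.

We also use \emph{Hall's theorem} for a bipartite graph $G\subset X\times Y$ whose vertices have finite degree \cite[Appendix H]{CC}. If every finite $F\subset X$ has at least $|F|$ neighbors, then $G$ contains the graph of an injection $X\to Y$. If the same is also true of every finite $F\subset Y$, then $G$ contains the graph of a bijection.

\section{Averaging and conjugacy of Cartan subalgebras}\label{SecAverage}

In this section we prove Theorem \ref{ThmConj}. Let $Y$ be a u.l.f.\ metric space and $X$ a countable set. Give $\Omega=\{-1,1\}^X$ the product topology and the uniform product probability measure $ds$. The coordinate functions $s\mapsto s(x)$ are orthonormal in $L_2(\Omega)$.

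\begin{lemma}\label{LemMean}
Let $T:\Omega\to\cstu(Y)$ be bounded and strongly continuous. Then $\int\rho_r(T(s))\,ds\to0$ as $r\to\infty$, and the weak$^*$ integral $\int T(s)\,ds$ belongs to $\cstu(Y)$.
\end{lemma}

\begin{proof}
The operators of propagation at most $r$ form a weak$^*$ closed subspace of $\cB(\ell_2(Y))$. By Hahn--Banach, $\rho_r(a)=\sup_\varphi|\varphi(a)|$, where $\varphi$ runs over the normal functionals of norm at most $1$ which vanish on this subspace. Each $\varphi\circ T$ is continuous. Hence $\rho_r\circ T$ is lower semicontinuous, so measurable, and
\[\rho_r\Big(\int T(s)\,ds\Big)\leq\int\rho_r(T(s))\,ds.\]
The right-hand side tends to $0$ by dominated convergence.
\end{proof}

For the next two lemmas, let $(\xi_x)_{x\in X}$ be an orthonormal family in $\ell_2(Y)$ such that $\pi(s)=\sum_xs(x)\langle\,\cdot\,,\xi_x\rangle\xi_x$ belongs to $\cstu(Y)$ for all $s\in\Omega$. The map $s\mapsto\pi(s)$ is strongly continuous. The \emph{mixed matrix} of an operator $a$ on $\ell_2(Y)$ is
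\[a(x,y)=\langle a\delta_y,\xi_x\rangle,\qquad (x,y)\in X\times Y.\]

\begin{lemma}\label{LemKey}
Let $Z\subset Y$ and $h:Z\to X$. Suppose that some $a\in\cstu(Y)$ satisfies $\inf_{y\in Z}|a(h(y),y)|>0$. Then there is $w\in\cstu(Y)$ with $w\delta_y=\xi_{h(y)}$ for $y\in Z$ and $w\delta_y=0$ for $y\notin Z$.
\end{lemma}

\begin{proof}
Extend $s\circ h$ by zero to an element of $\ell_\infty(Y)$. By Lemma \ref{LemMean},
\[m=\int\pi(s)\,a\,(s\circ h)\,ds\in\cstu(Y).\]
We have $m\delta_y=0$ for $y\notin Z$, while for $y\in Z$,
\[m\delta_y=\int\sum_{x\in X}s(x)s(h(y))\,a(x,y)\,\xi_x\,ds=a(h(y),y)\,\xi_{h(y)}.\]
Now multiply $m$ on the right by the bounded function equal to $a(h(y),y)^{-1}$ on $Z$ and to $0$ elsewhere.
\end{proof}

\begin{lemma}\label{LemPeak}
If $(\xi_x)_x$ is a basis, then there are $N\in\N$ and $h:Y\to X$ such that $|\langle\delta_y,\xi_{h(y)}\rangle|^2\geq1/(2N)$ for all $y\in Y$.
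\end{lemma}

\begin{proof}
By Lemma \ref{LemMean}, choose $r$ with $\int\rho_r(\pi(s))\,ds\leq1/2$, and let $N=\sup_y|B(y,r)|$. Fix $y$ and put $U=B(y,r)$. As $\pi(s)$ is unitary, \eqref{EqTail} gives $\|\chi_U\pi(s)\delta_y\|^2\geq1-\rho_r(\pi(s))^2\geq1-\rho_r(\pi(s))$. Therefore
\[\frac12\leq\int\|\chi_U\pi(s)\delta_y\|^2\,ds=\sum_{x\in X}|\langle\delta_y,\xi_x\rangle|^2\|\chi_U\xi_x\|^2\leq N\max_{x\in X}|\langle\delta_y,\xi_x\rangle|^2,\]
since $\sum_x\|\chi_U\xi_x\|^2=|U|\leq N$. Let $h(y)$ attain the maximum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmConj}]
Take $(\xi_x)_x$ from Lemma \ref{LemBasis}, and $N$ and $h$ from Lemma \ref{LemPeak}. Since $\|\xi_x\|=1$, each fiber $h^{-1}(x)$ has at most $2N$ points. So $Y=Y_1\sqcup\dots\sqcup Y_{2N}$ with $h$ injective on each piece. Lemma \ref{LemKey}, with $a=1$, gives partial isometries $v_j\in\cstu(Y)$ sending $\delta_y$ to $\xi_{h(y)}$ for $y\in Y_j$ and to $0$ otherwise. Then
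\[1=\sum_{j=1}^{2N}v_j^*v_j.\]
In this sum, replace each $v_j^*$ by a nearby linear combination of normalizers, to obtain $t\in\cstu(Y)$ with $\|1-t\|<1$. If $n$ is a normalizer, the mixed matrix of $nv_j$ has at most one nonzero entry in each row and each column, by Lemma \ref{LemBasis}. So, for some $M\in\N$, the mixed matrix of $t$ has at most $M$ nonzero entries in each row and each column.

Choose $\eta>0$ with $\|1-t\|+M\eta<1$ and consider the bipartite graph
\[G=\{(x,y)\in X\times Y\mid |t(x,y)|\geq\eta\},\]
whose degrees are at most $M$. Let $t'$ be obtained from $t$ by setting the mixed entries outside $G$ to zero. By the Schur test $\|1-t'\|<1$, so $t'$ is invertible. For a finite $F\subset Y$, the operator $t'$ maps the span of $\{\delta_y\mid y\in F\}$ injectively into the span of those $\xi_x$ for which $x$ is a neighbor of $F$. Hence $F$ has at least $|F|$ neighbors. The adjoint of $t'$ gives the same for finite subsets of $X$.

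By Hall's theorem, there is a bijection $f:X\to Y$ with $|t(x,f(x))|\geq\eta$ for all $x$. Lemma \ref{LemKey}, applied to $t$ and $f^{-1}$, shows that the unitary defined by $w\delta_{f(x)}=\xi_x$ belongs to $\cstu(Y)$. It satisfies $w^*\pi(\chi_x)w=\chi_{f(x)}$.
\end{proof}

\section{From cobounded embeddings to coarse quotients}\label{SecEmb}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $w$ and $f$ be given by Theorem \ref{ThmConj} for the restriction of $\Phi$ to $\ell_\infty(X)$, and put $\Psi(a)=w^*\Phi(a)w$. Then $\Psi$ is an embedding into $\cstu(Y)$ with $\Psi(\chi_x)=\chi_{f(x)}$. Since embeddings are isometric,
\begin{equation}\label{EqEntries}
|\Psi(a)_{f(z)f(x)}|=\|\Psi(\chi_za\chi_x)\|=|a_{zx}|
\end{equation}
for all $a\in\cstu(X)$ and $z,x\in X$.

\emph{The map $f$ is coarse.} Given $r>0$, let $a\in\cstu(X)$ have $a_{zx}=1$ if $d(z,x)\leq r$ and $a_{zx}=0$ otherwise; it is bounded by the Schur test. Choose $R$ with $\rho_R(\Psi(a))<1$. By \eqref{EqTail} and \eqref{EqEntries}, $d(z,x)\leq r$ implies $\partial(f(z),f(x))\leq R$.

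\emph{The map $f$ is co-coarse.} Let $k$ be as in Definition \ref{DefCob}. Fix a contraction $v$ of finite propagation with $\|w-v\|\leq1/(8k^3)$, and put $K=k+2\propg(v)$.

Let $r>0$. Each pair in $\{(y,y')\mid\partial(y,y')\leq r\}$ shares its row or its column with a bounded number of others. So greedy coloring splits this set into finitely many graphs of partial bijections of $Y$. Fix one of them, say $P$. It suffices to find $R$ such that \eqref{EqCoCoarse} holds whenever $(y,f(x))\in P$.

Let $b\in\cstu(Y)$ be the partial isometry whose matrix is the indicator of $P$. Strong coboundedness, applied to $wbw^*$, gives $a_i\in\cstu(X)$ and $c_i\in\cstu(Y)$ of norm at most $k$, with $\propg(c_i)\leq k$ and
\[\Big\|b-\sum_{i=1}^k(w^*c_iw)\Psi(a_i)\Big\|\leq\frac12.\]
Replace $w^*c_iw$ by $c_i'=v^*c_iv$, which has propagation at most $K$. This changes the sum by at most $2k^3\|w-v\|\leq1/4$. Next replace each $a_i$ by a sufficiently close $a_i'$ of finite propagation, so that
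\[\Big\|b-\sum_{i=1}^kc_i'\Psi(a_i')\Big\|<1.\]
Let $R>0$ bound the propagations of the $a_i'$. If $(y,f(x))\in P$, then $b_{yf(x)}=1$, so the corresponding entry of the sum is nonzero:
\[\sum_{i=1}^k\sum_{z\in X}(c_i')_{yf(z)}\,\Psi(a_i')_{f(z)f(x)}\neq0.\]
Take a nonzero term. Its first factor gives $\partial(y,f(z))\leq K$ and, by \eqref{EqEntries}, its second factor gives $d(z,x)\leq R$. This is \eqref{EqCoCoarse}.
\end{proof}

\begin{remark}
Theorem \ref{ThmMain} also contains \cite[Theorem 1.4]{Braga}, where property A is traded for coseparability and a condition on ghost projections, and the quotient obtained is only uniformly finite-to-one. Moreover, if $\Phi$ is any isomorphism, the proof of coarseness applies to $\Psi^{-1}$ as well, so $f$ is a bijective coarse equivalence. This recovers \cite[Theorem A]{Vignati}.
\end{remark}

\section{A variant and a question}\label{SecCompl}

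Braga also proves a version of the theorem inside hereditary subalgebras \cite[Theorem 4.8]{Braga}. It follows by the same method, with property A replacing Lemma \ref{LemPeak}. An operator is a \emph{ghost} if its matrix entries tend to $0$ at infinity, and $Y$ has property A exactly when every ghost in $\cstu(Y)$ is compact \cite[Theorem 1.3]{RW}; this is the definition adopted in \cite{Braga}. Strong coboundedness \emph{in a subalgebra} means that $b$ and the $c_i$ of Definition \ref{DefCob} are taken in that subalgebra.

\begin{theorem}[Braga]\label{ThmHer}
Let $X$ and $Y$ be u.l.f.\ metric spaces, where $Y$ has property A, and let $A$ be a unital hereditary \cstar-subalgebra of $\cstu(Y)$. Let $\Phi:\cstu(X)\to A$ be an embedding such that $\Phi(\ell_\infty(X))$ is Cartan in $A$ and $\Phi(\cstu(X))$ is strongly-cobounded in $A$. Then there is a bijective coarse quotient from $X$ onto a subset of $Y$.
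\end{theorem}

\begin{proof}
The unit of $A$ is $p=\Phi(1)$, so $A=p\cstu(Y)p$. The proof of Lemma \ref{LemBasis} gives an orthonormal basis $(\xi_x)_x$ of $p\ell_2(Y)$ with $\Phi(s)\xi_x=s(x)\xi_x$ for $s\in\ell_\infty(X)$. We claim that $\inf_x\|\xi_x\|_\infty>0$. Otherwise $\sum_{x\in S}\|\xi_x\|_\infty^2<\infty$ for some infinite $S\subset X$. Then
\[|\Phi(\chi_S)_{yy'}|\leq\sum_{x\in S}|\xi_x(y)|\,|\xi_x(y')|\]
tends to $0$ at infinity by dominated convergence, and $\Phi(\chi_S)$ is a noncompact ghost.

So there is $g:X\to Y$ with $\inf_x|\xi_x(g(x))|>0$. By Bessel's inequality its fibers have bounded size, so $X$ splits into finitely many sets on which $g$ is injective. Apply Lemma \ref{LemKey}, with $a=1$, to the inverses of these restrictions. We get $v_j\in\cstu(Y)$ with $p=\sum_jv_jv_j^*$. Replacing each $v_j^*$ by a nearby operator of finite propagation gives $t=pt\in\cstu(Y)$ with $\|p-t\|<1$, whose mixed matrix has a bounded number of nonzero entries in each row and each column.

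Deleting small entries as in the proof of Theorem \ref{ThmConj} gives $t'=pt'$ with $\|p-t'\|<1$. Its adjoint is injective on $p\ell_2(Y)$, so Hall's condition holds for finite subsets of $X$. We obtain an injection $f:X\to Y$ with $\inf_x|t(x,f(x))|>0$. Put $Z=f(X)$. Lemma \ref{LemKey} gives $w\in\cstu(Y)$ with $w\delta_{f(x)}=\xi_x$, $w^*w=\chi_Z$ and $ww^*=p$. Thus $a\mapsto w^*aw$ is an isomorphism of $A$ onto $\chi_Z\cstu(Y)\chi_Z=\cstu(Z)$. The argument of Section \ref{SecEmb}, with $v$ chosen so that $v=v\chi_Z$, now shows that $f:X\to Z$ is a coarse quotient.
\end{proof}

Our method does not address the converse of Theorem \ref{ThmMain}, which Braga raised in \cite[Problem 6.3]{Braga}. A positive answer would make that theorem a characterization valid for all u.l.f.\ metric spaces.

\begin{problem}[Braga]
Does the existence of a bijective coarse quotient between u.l.f.\ metric spaces imply the existence of an embedding as in Theorem \ref{ThmMain}?
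\end{problem}

\end{document}
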